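\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vip}{\vskip.14cm}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[Gelation for kernels vanishing on the diagonal]
{On gelation and its failure for coagulation kernels vanishing on the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homogeneous coagulation kernels of degree $\gamma>1$ are conjectured to produce gelation, and
this is known for continuous kernels that are positive on the diagonal \cite{aim,f}.
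We study a class of kernels that vanish on the diagonal, are positive elsewhere and grow sublinearly in
the larger size. If the kernel vanishes fast enough, the conjecture is false: for every $\gamma>1$, there are
a $C^\infty$ kernel and smooth compactly supported initial data such that every weak solution
keeps its mass, and has finite moments of all orders, for all times.
If the kernel vanishes like $|x-y|^\beta$, with $\beta$ below an explicit threshold which always exceeds $1$,
the conjecture is true: every nonzero weak solution with finite mass gels, unless it starts from a Dirac mass.
\end{abstract}

\maketitle

\section{Introduction}

Consider a large population of particles, in which sizes $x$ and $y$ merge into $x+y$ at rate $K(x,y)$.
Following Smoluchowski \cite{s}, the concentration $f_t(x)$ of particles of size $x>0$ solves
\begin{equation}\label{ce}
\partial_t f_t(x)=\frac{1}{2} \int_0^x K(y,x-y) f_t(y)f_t(x-y)\dd y
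- f_t(x) \int_0^\infty K(x,y)f_t(y)\dd y,
\end{equation}
see Aldous \cite{a} and Banasiak-Lamb-Lauren\c cot \cite{bll} for background.
Although each collision conserves mass, the total mass $\int_0^\infty xf_t(x)\dd x$ may
decrease, part of it escaping to infinite sizes in finite time. One then speaks of \textit{gelation}.

\vip

The conjecture that kernels which are homogeneous of degree $\gamma>1$ produce gelation goes back to
Ziff \cite{z}, Leyvraz-Tschudi \cite{lt} and Hendriks-Ernst-Ziff \cite{hez}. It was proved for kernels such
as $(xy)^{\gamma/2}$ by Jeon \cite{j}, for some solution, and by Escobedo-Mischler-Perthame \cite{emp},
for all solutions. Andreis-Iyer-Magnanini \cite{aim}, for some solution, and Fournier \cite{f},
for all solutions, then reduced the assumptions to continuity and $K(1,1)>0$.

\vip

The case $K(1,1)=0$ is left open in \cite{f}. It arises whenever collisions are caused by a size-dependent
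velocity. Dirac masses are then stationary, and the question is whether all the other initial conditions lead to
gelation. The only rigorous answer we know of is due to Cristian-Niethammer-Vel\'azquez \cite{cnv}. They
proved instantaneous gelation for kernels of sum type, that is, comparable to $x^\gamma+y^\gamma$
away from the diagonal, including that of differential sedimentation. There, a large particle
reaches infinity in finite time just by absorbing small ones.
This mechanism is absent when $K(1,y)$ grows like $y^\nu$ with $\nu<1$, as in the classical example
$(xy)^{\gamma/2}$ with $\gamma\in(1,2)$.

\vip

We show that for such kernels, the answer depends on the rate at which $K$ vanishes.
For instance, let $\gamma\in(1,2)$ and
$$
K_\beta(x,y)=(xy)^{\gamma/2}\Big|\frac{x-y}{x+y}\Big|^\beta,\qquad
K_\infty(x,y)=(xy)^{\gamma/2}\exp\Big(1-\Big|\frac{x+y}{x-y}\Big|\Big).
$$
For $K_\beta$ with $0<\beta<2\gamma$, Dirac masses are the only non-gelling initial conditions with finite positive mass.
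This is false for $K_\beta$ with $\beta$ large. For $K_\infty$, the solutions issued from
$(1-2\rho)\delta_1+\rho\delta_2$, with $\rho>0$ small, coarsen forever and never lose mass.

\vip

Here is the mechanism behind the counterexample. Assume that almost all the mass lies in a narrow peak,
which is nearly inert. A few larger particles absorb this peak. Sublinear growth reduces relative differences in size,
an effect known in colloid science since Reiss \cite{r}. These particles thus form a new narrow peak before
they are large enough to collide with each other. Their rare collisions produce the few larger
particles of the next generation, and each generation lasts longer than the previous one.

\vip

For the positive result, we start from the dissipation estimate used in \cite{emp,f}, which now only says
that the mass cannot stay at large sizes outside narrow peaks. We sharpen it near the diagonal,
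and we show by a coupling argument that the dynamics cannot create peaks that are too narrow.

\section{Main results}

We use the notion of solution of \cite{f}. For a nonnegative measure $f$, we write $M_k(f)=\int x^kf(\dd x)$.

\begin{defi}
A weak solution to \eqref{ce} is a measurable family $(f_t)_{t\geq 0}$ of nonnegative measures on $(0,\infty)$
such that $\int_0^t \iint K(x,y) f_s(\dd x)f_s(\dd y) \dd s <\infty$ and
\begin{equation}\label{we}
\int \psi(x) f_t(\dd x) = \int \psi(x) f_0(\dd x)+ \frac12
\int_0^t \iint \Delta_\psi(x,y)K(x,y) f_s(\dd x)f_s(\dd y) \dd s
\end{equation}
for every $t\geq0$ and every bounded measurable $\psi\geq0$, with $\Delta_\psi(x,y)=\psi(x+y)-\psi(x)-\psi(y)$.
It is gelling if $M_1(f_t)<M_1(f_0)$ for some $t>0$.
\end{defi}

One always has $M_1(f_t)\leq M_1(f_0)$, see \cite[Remark 2]{f}. In the whole paper,
\begin{equation}\label{K}
K(x,y)=(x\land y)^\mu(x\lor y)^\nu\varphi\Big(\frac{x\land y}{x\lor y}\Big),\qquad
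\nu\in(0,1),\quad \gamma=\mu+\nu>1,
\end{equation}
where $\varphi$ is continuous on $[0,1]$ and positive on $[0,1)$, with $\varphi(0)=1$ and $\varphi(1)=0$.

\begin{thm}\label{nogel}
Assume \eqref{K} and that $\varphi(u)=1+O(u)$ as $u\to0$.

\vip
(i) Assume that $\varphi(1-d)=O(e^{-1/d})$ as $d\to0$. Let $\rho>0$ be small enough and let $f_0$ be any measure
carried by $[1,1+\rho]\cup[2,3]$ with $M_1(f_0)=1$ and $f_0([2,3])=\rho$. Then no weak solution
issued from $f_0$ is gelling, and $t\mapsto M_k(f_t)$ is locally bounded on $[0,\infty)$ for all $k$.

\vip
(ii) For each $k$ large enough, there is $\beta_1=\beta_1(\mu,\nu,k)$ with the following property.
Assume that $\varphi(1-d)=O(d^{\beta_1})$. Let $\rho>0$ be small enough and let
$f_0=m\delta_1+\rho\sum_{j\geq2}j^{-k-2}\delta_j$, with $m$ such that $M_1(f_0)=1$. Then no weak solution
issued from $f_0$ is gelling, and $t\mapsto M_k(f_t)$ is locally bounded on $[0,\infty)$.

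\vip
In both cases, $M_0(f_t)\to0$ as $t\to\infty$.
\end{thm}

Weak solutions exist for these data by the usual compactness argument. One solves the equation with the
kernel $K\land n$ and passes to the limit, using that $K$ is continuous and that $K(x,y)=o(y)$ as $y\to\infty$,
locally uniformly in $x$. The integrability condition follows from \eqref{we} with $\psi=1$ and Fatou's lemma.

\begin{thm}\label{gel}
Assume \eqref{K}, that $\varphi$ is $C^1$ on $(0,1)$ with $\lim_{u\to0}u\varphi'(u)=0$, and that for some $c,C>0$ and all $u$ close to $1$,
$c(1-u)^\beta\leq\varphi(u)\leq C(1-u)^\beta$ and $|\varphi'(u)|\leq C(1-u)^{\beta-1}$, where
\begin{equation}\label{beta}
0<\beta<2\mu\,\frac{2+\mu-\nu}{1+\mu-\nu}.
\end{equation}
If $M_1(f_0)\in(0,\infty)$ and $f_0$ is not carried by a single point, every weak solution issued from $f_0$ is gelling.
\end{thm}

\begin{ex}
When $\mu=\nu=\gamma/2$, \eqref{beta} reads $0<\beta<2\gamma$, and we obtain the claims of the introduction.
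The upper bound in \eqref{beta} always exceeds $1+2\mu$, so that $\beta=1$ is always allowed. This covers
$(xy)^\mu|x^\theta-y^\theta|$ when $\theta>0$ and $\mu+\theta<1<2\mu+\theta$. For any $\gamma>1$, the choice
$\varphi(u)=\exp(-2u/(1-u))$ gives a kernel of class $C^\infty$ on $(0,\infty)^2$ to which Theorem \ref{nogel}-(i) applies.
\end{ex}

Our $\beta_1$ is large, and we do not know the critical order of vanishing. We also do not treat the cases $\nu=1$ and $\nu\leq0$.

\section{Two jump processes}

We set $a=1-\nu\in(0,1)$ and $g=\gamma-1=\mu-a>0$. For nonnegative measures $F$ and $G$, we write $|F|=M_0(F)$ and
$\langle F,G\rangle=\iint K(x,y)F(\dd x)G(\dd y)$. The positive constants $c$ and $C$ may change from line to line.

\vip

Consider a weak solution with $M_1(f_t)=1$ for $t\in[0,T]$. Let $X$ be the nondecreasing Markov process which,
at time $t$, jumps from $x$ to $x+z$ at rate $K(x,z)f_t(\dd z)$. We then say that it {\it absorbs} $z$.
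Under $\PP$, it starts from the law $xf_0(\dd x)$. This is the process of Deaconu-Fournier-Tanr\'e \cite{dft}.
Let $Z$ have the same dynamics, except that it is killed when it would absorb some $z$ larger than itself.
We start $Z$ from the measure $f_0$, and call $\QQ$ the resulting measure on paths.

\begin{lem}\label{rep}
For $t\in[0,T]$, we have $\PP(X_t\in\dd x)=xf_t(\dd x)$ and $\QQ(Z_t\in\dd x)=f_t(\dd x)$.
\end{lem}

\begin{proof}
By \eqref{we}, the mass carried by $(0,r]$ is nonincreasing for each $r$. Hence some compact subset of $(0,\infty)$
carries a mass at least $1/2$ during $[0,T]$, and the integrability condition gives
$\int_0^T\int_0^1z^\mu f_t(\dd z)\dd t<\infty$. Thus for each $r$, $\sup_{x\leq r}\int K(x,z)f_t(\dd z)$ is integrable on $[0,T]$.

\vip
By symmetry, \eqref{we} applied to $x\psi(x)$ shows that $xf_t(\dd x)$ solves the forward equation of $X$ on $(0,r]$.
Since $K(x,x)=0$, \eqref{we} also shows that $f_t$ solves the forward equation of $Z$. These equations are linear and closed on $(0,r]$.
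Their operators have time-integrable norms for the total variation norm, weighted by $x$ in the case of $Z$,
which at most doubles when it jumps. Their solutions are therefore unique.
\end{proof}

\section{Absence of gelation}

In this section, $\varphi(u)=1+O(u)$, and $f_0$ is carried by $[1,\infty)$ with $M_1(f_0)=1$. Then $f_t$ is also carried by $[1,\infty)$,
and $|f_t|\leq1$. We set $\|f\|_k=[M_k(f)]^{1/k}$ for $k\geq1+\mu$. With $\psi(x)=x^k\indiq_{\{x\leq n\}}$, we have
$K(x,z)\Delta_\psi(x,z)\leq Cz^{1+\mu}x^{k-a}\indiq_{\{x\leq n\}}$ for $z\leq x$. The truncated moments thus satisfy $u'\leq Cu^2$,
so that $\|f_t\|_k$, if finite at some time, stays bounded for a while. By H\"older's inequality, we also get
\begin{equation}\label{mom}
\|f_t\|_k^a\leq\|f_s\|_k^a+C\int_s^tM_{1+\mu}(f_u)\dd u\qquad\hbox{for }s\leq t.
\end{equation}
As long as $\|f_t\|_k$ is bounded, mass is conserved: as in \cite{f}, take $\psi(x)=x\land n$ and use dominated convergence, since
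$(x\land y)K(x,y)\leq C(xy)^k$. Then $M_k(f_t)=\EE[X_t^{k-1}]$ is nondecreasing, hence continuous by \eqref{mom}.

\vip

We fix the parameters
$$
\alpha=\frac a{10(1+\mu)},\quad \e=\frac\alpha{10},\quad \kappa=\frac g{4\gamma},\quad A=\frac{3+\mu}a,\quad
R=\Big\lceil\frac A{\e\nu}\Big\rceil,\quad \eta=\frac\alpha{2R+1},
$$
and some $k\geq4R/\eta$. Note that $R\nu\geq100A(1+\mu)$. We assume that $\varphi(1-d)=O(d^\beta)$ for some $\beta>2(A\gamma+2R)/\eta$.
Constants may depend on $K$, $k$ and $\beta$.

\vip

For $1\leq L\leq H^\e$, we denote by $\cS(L,H)$ the set of measures $f$ on $[1,\infty)$ with mass $1$ such that,
for some interval $B\subset[0.9L,1.1L]$,
$$
f([3L/2,\infty))=\frac1H,\quad \|f\|_k\leq H^\e,\quad f([1,3L/2)\setminus B)\leq H^{-2R},\quad \sup_{B\times B}K\leq H^{-2R}.
$$
The next result describes one generation.

\begin{prop}\label{gen}
Let $f_0\in\cS(L,H)$ with $H$ large enough, and let $T=H^2$. Then $\sup_{[0,T]}\|f_t\|_k\leq H^A$, and there is $L'\in[H/2,2H]$ such that,
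with $B'=\{x:|x/L'-1|\leq H^{-a\kappa/3}\}$,
$$
f_T(B')\geq\frac1{2H},\qquad f_T([3L'/2,\infty))\leq H^{-R},\qquad f_T([1,3L'/2)\setminus B')\leq\exp(-H^c).
$$
\end{prop}

\begin{proof}
Asymptotic notation refers to $H\to\infty$. We call {\it negligible} a quantity bounded by $\exp(-H^c)$, or a set of paths with such a $\QQ$-measure.
Let $\theta$ be the minimum of $T$ and of the first time at which $\|f_t\|_k=H^A$. We work on $[0,\theta]$.
Let $F_t$ be the restriction of $f_t$ to $B$, and
$$
V(t)=a\int_0^tM_{1+\mu}(F_s)\dd s,\qquad x(t)=V(t)^{1/a},\qquad w(t)=H^{2\e}(1+V(t))^{1/2}.
$$
We have $V'\leq CL^\mu$, whence $x(t)\leq H^A$. If $\psi$ is the indicator function of $B^c$ or of $[1,3L/2)\setminus B$,
then $\Delta_\psi\leq0$ outside $B\times B$. Consequently,
\begin{equation}\label{out}
f_t([1,3L/2)\setminus B)\leq2H^{2-2R}\qquad\hbox{and}\qquad f_t(B^c)\leq H^{-1}+2H^{2-2R}.
\end{equation}

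{\it Step 1.} Let $\Sigma_t$ be the sum of the increments of $Z^a$ during $[0,t]$ due to the absorption of some $z\in B$ from a position in $[3L/2,\infty)$.
Let $\Lambda_t$ be its compensator. We say that a path is {\it regular} until $t$ if $|\Sigma-\Lambda|\leq w$ on $[0,t]$.
We show that irregular paths are negligible and that, for a path which is alive and regular until $t$,
\begin{equation}\label{drift}
|\Sigma_t-\Sigma_s-(V(t)-V(s))|\leq Cw(t)\qquad\hbox{if $s\leq t$ and $Z_s\geq3L/2$.}
\end{equation}

Since $a+\nu=1$, we have $cV'\leq\Lambda'\leq CV'$ and $|\Lambda'-V'|\leq CV'L/Z$ while $Z\geq3L/2$.
The martingale $\Sigma-\Lambda$ has jumps at most $2L$ and bracket at most $CLV(t)$. Bernstein's inequality \cite[Lemma 2.1]{vdg}
states that a martingale with jumps bounded by $b$ reaches $h$ before its bracket exceeds $v$ with probability at most $\exp(-h^2/(2v+2bh))$.
We apply it to $\pm(\Sigma-\Lambda)$, for each of the $O(\log H)$ dyadic values of $1+V$. Irregular paths thus have measure at most
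$C\exp(-cH^\e)\log H$.

For a regular path as in \eqref{drift} and $u\in[s,t]$, we have $Z_u\geq Z_u^a\geq c(V(u)-V(s))-2w(t)$.
Hence $Z_u\geq w(t)$ as soon as $V(u)-V(s)\geq Cw(t)$. It follows that $\int_s^t|\Lambda'-V'|\leq Cw(t)+CLV(t)/w(t)\leq Cw(t)$, which proves \eqref{drift}.

\vip

{\it Step 2.} Set $\bar x=H^{3\alpha/a}$ and $V_j=H^{\alpha+j\eta}$ for $0\leq j\leq2R+1$. We check that there are times $s_j<\theta$
with $V(s_j)=V_j$ and that, with $s_*=s_{2R+1}$,
\begin{equation}\label{early}
s_*\bar x^\gamma\leq H^{3/10},\qquad \sup_{[0,s_*]}\|f_t\|_k\leq\bar x,\qquad f_{s_j}(\{z:z^a>H^{\eta/2}V_j\})\leq CH^{-2R}.
\end{equation}

As long as $\|f_t\|_k\leq\bar x$, \eqref{out} and the Cauchy-Schwarz inequality give
$M_{1+\mu}(f_t-F_t)\leq CH^{-1/2}\bar x^{1+\mu}=o(1)$. Thus $M_1(F_t)\geq1/2$, $V'(t)\geq a/2$ and $M_{1+\mu}(f_t)\leq CV'(t)$.
By \eqref{mom}, $\|f_t\|_k^a\leq H^\e+CV(t)$. This stays below $\bar x^a$ until $V$ reaches $V_{2R+1}=H^{2\alpha}$,
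which takes a time at most $CH^{2\alpha}$. We obtain \eqref{early} from $2\alpha+3\alpha\gamma/a<3/10$ and Markov's inequality.

\vip

{\it Step 3.} We show that for $t\in[s_*,\theta]$, we can write $f_t=F_t+G_t+U_t$ with $G_t,U_t\geq0$, where
\begin{equation}\label{dec}
|U_t|\leq H^{-R}\qquad\hbox{and $G_t$ is carried by }\{z:|z/x(t)-1|\leq CH^{-\eta/2}\}.
\end{equation}

For $0\leq j\leq2R$ and $t\geq s_j$, consider the paths which are alive and regular until $t$, satisfy
$Z_{s_j}\geq3L/2$ and $Z_{s_j}^a\leq H^{\eta/2}V_j$, and absorb only elements of $B$ during $(s_j,t]$.
Let $G^j_t$ be the distribution of $Z_t$ on this set of paths, and let $U^j_t=f_t-F_t-G^j_t\geq0$.
By \eqref{drift}, $G^j_t$ is carried by $[1,\bar x]$ if $t\leq s_{j+1}$, and by the set in \eqref{dec} if $t\geq s_{j+1}$.
In the latter case, our choice of $\beta$ gives
$$
\langle G^j_t,G^j_t\rangle\leq CH^{A\gamma-\beta\eta/2}\leq H^{-2R}.
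$$
Next, $|f_t|$ decreases at rate $\frac12\langle f_t,f_t\rangle$, and $|F_t|$ at rate at most $\langle F_t,f_t\rangle$.
Up to the negligible loss of irregular paths, $|G^j_t|$ decreases at rate $\langle G^j_t,G^j_t+U^j_t\rangle$. When we subtract,
the cross terms cancel, and we find
$$
|U^j_t|\leq|U^j_{s_j}|+\frac12\int_{s_j}^t\big(\langle F_s,F_s\rangle+\langle G^j_s,G^j_s\rangle\big)\dd s+e^{-H^c}.
$$
Here $|U^j_{s_j}|\leq CH^{2-2R}$ by \eqref{out} and \eqref{early}. Set $u_j=\sup_{[s_j,\theta]}|U^j_t|$.
If $j\geq1$ and $s\in[s_j,s_{j+1}]$, then $G^j_s\leq G^{j-1}_s+U^{j-1}_s$ and $|G^j_s|\leq2/H$, so that
$\langle G^j_s,G^j_s\rangle\leq H^{-2R}+C\bar x^\gamma u_{j-1}/H$. By \eqref{early},
$$
u_j\leq CH^{2-2R}+H^{-1/2}u_{j-1}.
$$
Since $u_0\leq2/H$, we get $u_{2R}\leq H^{-R}$, and we take $G=G^{2R}$ and $U=U^{2R}$.

\vip

{\it Step 4.} We prove that $\theta=T$, that $|G_t|\sim1/H$ on $[s_*,T]$ and that $x(t)\sim H$ on $[T/2,T]$.

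\vip
The quantity $f_t([3L/2,\infty))$ decreases at rate at most $\langle f_t-F_t,f_t-F_t\rangle$. By the Cauchy-Schwarz inequality,
this rate is at most $CH^{-3/2}\bar x^\gamma$ before $s_*$, and at most $H^{-2R}+CH^{2A\gamma-R/2}$ afterwards.
The total loss is $o(1/H)$. With \eqref{out} and \eqref{dec}, this gives $|G_t|\sim1/H$.
Since $M_1(G_t)\leq1$, we get $x(t)\leq2H$, whence
$M_{1+\mu}(f_t)\leq CH^\mu+H^{A(1+\mu)-R/2}\leq CH^\mu$ on $[s_*,\theta]$. By \eqref{mom} and \eqref{early}, $\|f_\theta\|_k^a\leq CH^{2+\mu}<H^{aA}$, so that $\theta=T$.

When $t\geq s_*$ and $Z_t\leq x(t)/2$, the killing rate is at least
\begin{equation}\label{kill}
\int K(Z_t,z)G_t(\dd z)\geq cZ_t^\gamma/H\geq c/H.
\end{equation}
Thus $|F_t|$ is negligible for $t\geq T/2$. Since $M_1(U_t)=o(1)$, we then have $M_1(G_t)\sim1$ and $x(t)\sim H$.

\vip

{\it Step 5.} Set $y=H^{1-\kappa}$, and define $t_1<t_2$ in $[s_*,T/2]$ by $x(t_1)=4y$ and $x(t_2)=H^{1-\kappa/2}$.
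Since $V'\leq CL^\mu=o(y^a)$, after $t_1$ the function $x$ varies by a factor $1+o(1)$ on time intervals of length $2$.
We show that the paths which cross the level $y$ during $(t_1+1,T]$ are negligible.

\vip
For $t\geq t_1$, let $\lambda(t)=((t-t_1)\land1)H^{-a(1-2\kappa)}$ and $E(t)=\int_{z\leq y}e^{\lambda(t)z^a}f_t(\dd z)$.
For $z\leq v$, we have $(v+z)^a-v^a\leq azv^{a-1}\leq az^a$, whence
$$
K(v,z)\big(e^{\lambda(v+z)^a}-e^{\lambda v^a}\big)\leq C\lambda e^{\lambda v^a}z^{1+\mu}e^{a\lambda z^a}.
$$
On $[1,y]$, we have $f_t=F_t+U_t$. Since $\lambda\leq H^{-a/2}$, H\"older's inequality gives
$$
\lambda\int_{z\leq y}z^{1+\mu}e^{a\lambda z^a}f_t(\dd z)\leq C\lambda L^\mu+y^{1+\mu}|U_t|^\nu E^a\leq1+E^a.
$$
Moreover, $\lambda'y^a\leq H^{g/4}$. By \eqref{kill}, the killing rate is at least $cH^{g/2}$ on $[H^{1-2\kappa},y]$,
while smaller sizes contribute at most $e$ to $E$. Altogether,
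$$
E'\leq(H^{g/4}+C+CE^a)E-cH^{g/2}(E-e).
$$
As $E(t_1)\leq1$, we conclude that $E\leq3$ on $[t_1,T]$. Hence $f_t((y/2,y])$ is negligible for $t\geq t_1+1$.
The claim follows, because $Z$ can cross $y$ only from $(y/2,y]$, and does so at rate at most $CH^\gamma$.

\vip

{\it Step 6.} We set $L'=x(T)$ and prove that, apart from negligible paths, those alive at time $T$ end in $B'\cup[3L'/2,\infty)$.
Together with \eqref{dec} and Step 4, this will complete the proof.

\vip
By Step 5 and \eqref{kill}, the paths with $Z_{t_1+1}\leq y$ that survive until $T$ are negligible.
The regular paths with $Z_{t_1+1}>y$ satisfy, while alive,
\begin{equation}\label{low}
Z_t^a\geq V(t)-Cy^a-Cw(t)\qquad\hbox{for }t\geq t_1+1.
\end{equation}
In particular, $f_t((y,0.9x(t)])$ is negligible for $t\geq t_2$.

\vip
Assume first that $Z_t<1.8x(t)$ for all $t\in[t_2,T]$. During this time interval, the path absorbs no $z>0.9x(t)$ and,
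outside a negligible set, no $z\in(y,0.9x(t)]$. It absorbs elements of $[1,y]\setminus B$ at rate at most $CH^{\gamma-R}\leq1/T$.
Outside a negligible set, it thus absorbs at most $H^{a\kappa/2}$ of them, and they add at most $H^{a\kappa/2}y^a=V(t_2)$ to $Z^a$.
By \eqref{drift} and \eqref{low},
$$
|Z_T^a-V(T)|\leq CV(t_2)+Cw(T)\leq CH^{-a\kappa/2}V(T),
$$
so that $Z_T\in B'$.

\vip
Assume next that $Z_t\geq1.8x(t)$ for some $t\in[t_2,T]$. Then $Z_u\geq1.5x(u)$ for $u\in[t,(t+2)\land T]$.
While $Z_u\geq1.5x(u)$, the path absorbs sizes larger than $0.9x(u)$ at rate at least $cx(u)^\gamma/H\geq cH^{g/2}$, thanks to $G_u$.
Outside a negligible set, it does so in each interval $[n,n+1]\subset[t_2,T]$, with $n$ an integer, on which $Z\geq1.5x$.
Hence $Z_{t+2}\geq2.7x(t)\geq1.8x(t+2)$ if $t+2\leq T$. Iterating, we find $Z_T\geq1.5x(T)$.
\end{proof}

To iterate this result, we need the particles ahead of the new peak to be much more numerous than
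its imperfections.

\begin{proof}[Proof of Theorem \ref{nogel}]
For $\rho$ small, $f_0\in\cS(1,H)$ for some $H\geq1/\rho$, with $B=[1,1+\rho]$ in case (i) and $B=\{1\}$ in case (ii).
Assume that $\|f\|_k$ is bounded on $[0,t_0]$ and that $f_{t_0}\in\cS(L,H)$ with $H\geq1/\rho$.
We apply Proposition \ref{gen} from time $t_0$, set $t=t_0+H^2$ and define $H'$ by $1/H'=f_t([3L'/2,\infty))$.
Then $H'\geq H^R$, so that $L'$ and $\|f_t\|_k$ are at most $H^A\leq(H')^\e$. It suffices to check that
\begin{equation}\label{close}
\exp(-H^c)+\sup_{B'\times B'}K\leq(H')^{-2R}.
\end{equation}
Indeed, we then have $f_t\in\cS(L',H')$ and $|f_t|\leq C/H$. By induction, $\|f\|_k$ is locally bounded on $[0,\infty)$, mass is conserved
and $M_0(f_s)\to0$ as $s\to\infty$. In case (i), the higher moments are controlled by \eqref{mom}.
To bound $H'$ from above, we use the Cauchy-Schwarz inequality:
\begin{equation}\label{cs}
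[\PP(X_t\geq2L')]^2\leq M_2(f_t)/H'\leq H^{2A}/H'.
\end{equation}

In case (ii), $\PP(X_t\geq2L')\geq\PP(X_0\geq4H)\geq cH^{-k-2}$, whence $H'\leq CH^{2A+2k+4}$.
Since $K\leq CH^{\gamma-\beta_1a\kappa/3}$ on $B'\times B'$, \eqref{close} holds if $\beta_1$ is large enough.

\vip

In case (i), $\sup_{B'\times B'}K$ is negligible. By \eqref{cs}, we only have to prove that
\begin{equation}\label{tail}
\PP(X_t\geq2L')\geq\exp(-C\log^2H).
\end{equation}
We start $X$ and $Z$ at time $0$. Let $J$ satisfy $2^{J+2}\leq L'<2^{J+3}$, and set $h=1/(2H(J+1))$, $I_0=[1,1+\rho]$ and $I_j=[2^j,2^{j+1})$ for $j\geq1$.
For $1\leq j\leq J$, let $n_j(s)$ be the $\QQ$-measure of the paths that have reached $[2^{j+1},\infty)$ by time $s$.
Then $n_j$ is nonincreasing in $j$, $n_j(0)=0$ and $n_J(t)\geq f_t(B')\geq(J+1)h$. Moreover, $n_j'(s)\leq CH^\gamma f_s(I_j)$, because $Z$ at most doubles when it jumps.

Let $\tau_{-1}=0$, let $\tau_0$ be the first time at which $n_1=h$, and let $\tau_j$ be the first time at which $n_j=(j+1)h$.
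These times increase, $\tau_J\leq t$, and $n_j(\tau_{j-1})\leq jh$. Therefore
$$
\int_{\tau_{j-1}}^{\tau_j}f_s(I_j)\dd s\geq H^{-C}\qquad\hbox{for }0\leq j\leq J.
$$
For $j=0$, we used that $\tau_0\geq H^{-C}$ and that $f_s(I_0)\geq c$ for $s\leq1$, the jump rate being bounded on $I_0$.

We now require that $X_0\geq2$ and that, for each $j=0,\dots,J$, the process $X$ absorbs at least $16$ elements of $I_j$ during $(\tau_{j-1},\tau_j]$.
After stage $j$, we have $X\geq2^{j+4}$. Hence at each stage $j$, the rate of such jumps is at least $cf_s(I_j)$, and the stage succeeds with conditional probability at least $H^{-C}$.
Since $2^{J+4}>2L'$ and $J\leq C\log H$, \eqref{tail} follows.
\end{proof}

\section{Gelation}

In this section, the assumptions of Theorem \ref{gel} are in force, and the parameters of the previous section are no longer used.
We argue by contradiction. After a linear change of time and of $f$, we thus assume that $M_1(f_t)=1$ for all $t\geq0$.
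Constants depend only on $K$. By homogeneity, for each $r>0$, the process $X_{r^{-g}t}/r$ is associated with another solution with mass $1$.
We refer to this as {\it scaling}. Choosing $\psi(x)=r(1-e^{-x/r})$ in \eqref{we}, we get the following variant of the estimate of \cite{emp,f}:
\begin{equation}\label{diss}
\int_0^\infty\iint(x\land r)(y\land r)K(x,y)f_t(\dd x)f_t(\dd y)\dd t\leq Cr\qquad\hbox{for all }r>0.
\end{equation}
We first improve it near the diagonal. The reason for the gain is that the product of a collision inside a narrow peak goes on to absorb many other particles.
We set $b=\mu+a$.

\begin{lem}\label{diag}
For all $r>0$ and $d\in(0,1/2]$,
$$
\int_0^\infty\iint\indiq_{\{x\in[r,2r],|x-y|\leq dr\}}xK(x,y)f_t(\dd x)f_t(\dd y)\dd t\leq Cd^{\beta/(1+b)}.
$$
\end{lem}

\begin{proof}
By \eqref{diss}, we may assume that $d$ is small, so that $Y=d^{-\beta/(1+b)}\geq3$. By scaling and a covering argument,
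it suffices to show that $\int_0^\infty\rho(s)\dd s\leq C/Y$, where
$$
\rho(s)=\iint\indiq_{\{1\leq y<x\leq5/4,\;x-y\leq2d\}}K(x,y)f_s(\dd x)f_s(\dd y).
$$
This time integral is the $\QQ$-measure of the paths making such a jump, since the jump leads to $[2,5/2]$ and cannot be repeated.

\vip
Among these paths, those which later reach $[Y,\infty)$ have measure at most $C/Y$. Indeed, let $\psi(x)=(2x/Y-1)_+\land1$.
Then $\psi(x+z)-\psi(x)\leq C(x\land Y)(z\land Y)/Y^2$ for $z\leq x$. By \eqref{diss}, the $\QQ$-integral of the total increase of $\psi(Z)$ is at most $C/Y$.

\vip
To count the other paths, fix a smooth $\chi$ with $\indiq_{[1,5/4]}\leq\chi\leq\indiq_{[1/2,3/2]}$ and set
$$
m(t)=\int\chi(x)f_t(\dd x),\qquad \omega(t)=|m'(t)|+Y^\mu m(t)\int_{z\geq2}z^\nu f_t(\dd z).
$$
Then $\rho\leq Cd^\beta m^2$. Since $|\Delta_\chi(x,y)|\leq C(x\land1)(y\land1)$, \eqref{diss} gives $\int_0^\infty\omega\leq CY^\mu$.

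Start $Z$ at time $s$ from a point of $[2,Y)$, with law $P$ and expectation $E$. Let $\zeta$ be the first time at which it is killed or reaches $[Y,\infty)$.
Before $\zeta$, the absorption of sizes in $[1/2,3/2]$ increases $Z^a$ at mean rate at least $cm(t)$. Since $Z$ does not exceed $2Y$ up to time $\zeta$,
we get $E[\int_s^\zeta m]\leq CY^a$. This holds for all starting points and times, so that the Markov property yields
$$
P(\zeta>t)\leq e(s,t):=2\exp\Big(-cY^{-a}\int_s^tm\Big).
$$
In particular, if $P(\zeta=\infty)>0$, then $m$ is integrable, and its limit $m(\infty)$ is $0$.
Now $m(s)\leq m(\zeta)+\int_s^\zeta|m'|$, and the killing rate before $\zeta$ is at most $CY^\mu\int_{z\geq2}z^\nu f_t(\dd z)$. Thus
$$
m(s)P(Z\hbox{ never reaches }[Y,\infty))\leq C\int_s^\infty e(s,t)\omega(t)\dd t.
$$
The remaining paths therefore have measure at most
$$
Cd^\beta\int_0^\infty\omega(t)\int_0^tm(s)e(s,t)\dd s\dd t\leq Cd^\beta Y^{\mu+a}=C/Y.\qedhere
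$$
\end{proof}

Next, a particle always has some chance of being left behind.

\begin{lem}\label{stay}
Let $z>0$ and $A\geq1$. If $X$ is started at any time from a point of $(0,z]$, then with probability at least $\exp(-CA^C)$,
it is still below $CA^{1/a}z$ after a time $Az^{-g}$.
\end{lem}

\begin{proof}
By scaling, $z=1$. Suppress the jumps larger than $1$. The other ones increase $(X\lor1)^a$ at mean rate at most $CM_1(f_t)=C$.
With probability at least $1/2$, the modified process thus stays below $CA^{1/a}$ for a time $A$.
In that region, the suppressed jumps have total rate at most $CA^{\gamma/a}$.
\end{proof}

The third lemma says that once $X$ has been exposed to many small particles, its position remains uncertain at all later times.

\begin{lem}\label{coup}
Let $t,x>0$, $\delta\in(0,1]$ and $W\in(0,\delta x]$. Set
$$
\cE(x,\delta)=\int_0^t\indiq_{\{X_s\geq x\}}X_s^\nu\int_{z\leq\delta x}z^\mu\Big(1\land\frac zW\Big)^2f_s(\dd z)\dd s.
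$$
There is a process $X'$ with the same law as $X$ such that for all $Q>0$,
$$
\PP\big(\cE(x,\delta)\geq Q,\;|X_t-X'_t|\notin(W,X_t/2]\big)\leq C(\delta^c+1/Q).
$$
\end{lem}

\begin{proof}
We may assume that $\delta$ is small. Our assumptions imply that $|v\partial_v\log K(v,z)|\leq C(1+v/|v-z|)$ and that
$v\partial_v\log K(v,z)\to\nu$ as $z/v\to0$. Since $\nu<1-a/2$, we can fix $u_0\in(0,1/2)$ such that
\begin{equation}\label{mono}
0\leq v\partial_v\log K(v,z)\leq\nu_0:=(1-a/2)(1+u_0)^{-2}\qquad\hbox{when }z\leq u_0v.
\end{equation}
We take $X'=X$ until $X$ reaches $[x,\infty)$. From then on, we set $U=X\land X'$ and $D=|X-X'|$.
As long as $D\leq W$, the two processes absorb the sizes $z\leq\delta x$ independently. In all other cases,
they absorb $z$ simultaneously at the largest possible rate, namely $[K(X,z)\land K(X',z)]f_s(\dd z)$. Let
$$
w(v)=\delta^{1/2}(x/v)^{a/2}\qquad\hbox{and}\qquad N=1\land\frac{D\lor2\delta x}{Uw(U)}.
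$$
We say that the coupling {\it fails} at the first of the following events, after which the two processes evolve independently:

(a) at least one process absorbs some $z$ with $|z-U|\leq w(U)^{1/2}U$;

(b) exactly one process absorbs some $z>u_0U$ which is not as in (a);

(c) another jump brings $N$ to $1$.

\vip

{\it Step 1.} We show that the coupling fails with probability at most $C\delta^c$.
Before failure, $D\leq w(U)U$. Hence in case (a), one of the processes absorbs, from a position $v\geq x$, some $z$ with $|z-v|\leq4w(v)^{1/2}v$.
By Lemmas \ref{rep} and \ref{diag}, this has probability at most $C\sum_{j\geq0}[w(2^jx)]^c\leq C\delta^c$.

We stop $N$ at failure, giving it the value $0$ in case (a) and $1$ in cases (b) and (c). Since it starts below $2\delta^{1/2}$,
it suffices to check that it is a supermartingale. The independent jumps leave $D\leq2\delta x$, and so do not increase $N$.
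We examine the other sizes $z$, giving all rates in units of $K(U,z)f_s(\dd z)$.

If $z\leq u_0U$, then by \eqref{mono}, both processes jump at rate $1$, and the larger one jumps alone at rate at most $\nu_0D/U$.
The first event multiplies $N$ by $(1+z/U)^{a/2-1}\leq1-\nu_0z/U$. The second one increases it by at most $Nz/(D\lor2\delta x)$. The balance is nonpositive.

If $z>u_0U$ is not as in (a), then exactly one process jumps at rate at most $Cw(U)^{-1/2}D/U\leq C\delta^{1/4}N$.
Both jump at rate at least $1/2$, which decreases $N$ by at least $cN$. The balance is again nonpositive, since $\delta$ is small.

\vip

{\it Step 2.} Before failure, only the independent jumps can decrease $D$. In particular, once $D>W$, we have $W<D\leq U/2$ until failure.
Let $S$ be the first time at which $D>W$ or the coupling fails. The function $\Phi(u)=9\land(u/W)^2$ satisfies
$$
\Phi(u+z)\geq\Phi(u)\quad\hbox{and}\quad\Phi(u+z)+\Phi(u-z)-2\Phi(u)\geq2(1\land(z/W))^2
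$$
for $u\in[0,W]$ and $z>0$. By \eqref{mono}, the larger process absorbs $z\leq\delta x$ at least as fast as the smaller one, and $K(U,z)\geq cz^\mu X^\nu$.
Give $\Phi(D)$ the value $9$ at failure. Until time $S$, it then increases at a mean rate which is at least $c$ times the integrand of $\cE(x,\delta)$.
Since $\Phi\leq9$, we get $\PP(\cE(x,\delta)\geq Q,S>t)\leq C/Q$, and the conclusion follows from Step 1.
\end{proof}

We can now show that, at most times, little mass lies near a given large scale. By \eqref{beta}, the exponent $\beta_*=\beta b/(1+b)$ satisfies $\beta_*<2\mu$.

\begin{prop}\label{block}
There are $\e,\sigma>0$ such that for all $L$ large enough and all $T\geq1$,
$$
\frac1T\int_T^{2T}\PP(X_t\in[L,L^{1+\e}])\dd t\leq C(\log L)^{-\sigma}+2\PP(X_0\in[L^{1-\e},L^{1+\e}]).
$$
\end{prop}

\begin{proof}
For $\e>0$ small, with $a/\mu\leq1-4\e$, we set
$$
\ell=L^{1-\e},\qquad\ell_0=L^{1-3\e},\qquad y=(L^{a(1-2\e)}/T)^{1/\mu},\qquad W=(yL^{1-2\e})^{1/2}.
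$$
Then $y\leq W\leq\ell_0$, $W^2=L^{-\e}y\ell$ and $Ty^\mu\ell^{-a}=L^{-a\e}$.

\vip

{\it Step 1.} Let $\tilde X$ be an independent copy of $X$, and
$$
\Gamma(t)=\PP\big(X_t,\tilde X_t\in[L/2,2L^{1+\e}],\;|X_t-\tilde X_t|>W/2\big).
$$
By \eqref{diss}, the pairs of sizes $u<v$ with $v\geq9u/8$ contribute at most $CL^{\e-g}$ to $\int_0^\infty\Gamma$.
By Lemma \ref{diag}, for $d\leq 1/2$, those with $u\in[r,2r]$ and $v-u\in(dr/2,dr]$ contribute at most $Cr^{-g}d^{-\beta_*}$, since $K(u,v)\geq cr^\gamma d^\beta$.
We sum over dyadic $r$ and $d$ and use that $(L^{1+\e}/W)^2\leq T^{1/\mu}L^{g/\mu+6\e}$. This gives
$$
\frac1T\int_T^{2T}\Gamma(t)\dd t\leq CT^{\beta_*/(2\mu)-1}L^{(1+3\beta_*)\e-g(1-\beta_*/(2\mu))}\leq CL^{-2c_0}
$$
for some $c_0>0$, provided $\e$ is small enough. We fix such an $\e$.

\vip
For $t\in[T,2T]$, let $\tau=t-\ell_0^{-g}$, $\cA=\{X_\tau\geq L,X_t\leq L^{1+\e}\}$ and $p=\PP(\cA)$.
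The integral over $t$ of $\PP(X_\tau<L\leq X_t)$ is at most $\ell_0^{-g}$, and the proportion of times with $\Gamma(t)>L^{-c_0}$ is at most $CL^{-c_0}$.
It thus suffices to reach a contradiction, for $\sigma$ small and $L$ large, when
\begin{equation}\label{abs}
\Gamma(t)\leq L^{-c_0}\qquad\hbox{and}\qquad p>(\log L)^{-\sigma}+2\PP(X_0\in[\ell,L^{1+\e}]).
\end{equation}
We fix such a $t$. If $|X_t-X'_t|>W$, one of these two points is at distance more than $W/2$ from $\tilde X_t$.
Hence for any coupling, $p\,\PP(\cA,W<|X_t-X'_t|\leq X_t/2)\leq2\Gamma(t)$. By Lemma \ref{coup} and \eqref{abs},
\begin{equation}\label{expo}
\PP(\cA,\cE(x,\delta)\geq Q)\leq C(\delta^c+1/Q)\qquad\hbox{for }x\geq\ell,\;\delta\in[L^{-\e},1],\;Q>0.
\end{equation}

{\it Step 2.} We show that for $x\in[\ell,L)$ and $\delta\in[L^{-\e},1]$,
\begin{equation}\label{loc}
\PP\big(\cA,\;X\hbox{ jumps from }(0,\delta x]\hbox{ to }[2x,\infty)\big)\leq C\delta^c.
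\end{equation}

For $s\leq\tau$, let $h(s,u)$ be the probability of $\cA$ when $X$ starts from $u$ at time $s$. On $[0,\tau]\times(0,\infty)^2$, consider
$$
\pi(\dd s,\dd u,\dd v)=h(s,u+v)K(u,v)f_s(\dd u)f_s(\dd v)\dd s,
$$
which is symmetric in $(u,v)$. By the Markov property, for $\Theta\geq0$,
\begin{equation}\label{pi}
\EE\Big[\indiq_\cA\sum_{s\leq\tau,\,X_s\neq X_{s-}}\Theta(s,X_{s-},X_s-X_{s-})\Big]=\int u\,\Theta(s,u,v)\dd\pi.
\end{equation}
Set $x_j=2^jx$ and $\delta_j=(2^{-j}\delta)\lor L^{-\e}$. Let $S_j$ be the sum of the ratios $z/X_{s-}$ over the times $s\leq\tau$ at which $X$ absorbs some $z\leq\delta x$
from a position in $[x_j,2x_j)$. By \eqref{pi} and symmetry, $\EE[\indiq_\cA S_j]$ is also the mean number, on $\cA$, of times at which $X$ absorbs an element of $[x_j,2x_j)$
from a position in $(0,\delta x]$. The probability in \eqref{loc} is thus at most the sum of the $\EE[\indiq_\cA S_j]$ over the $O(\log L)$ indices $j\geq0$ with $x_j\leq L^{1+\e}$.

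We have $S_j\leq2$. The sizes $z\leq y$ contribute at most $CTy^\mu\ell^{-a}=CL^{-a\e}$ to the compensator of $S_j$.
For $z\in(y,\delta x]$, we have $z/x_j\leq\delta_j(1\land(z/W))^2$, so that these sizes contribute at most $C\delta_j\cE(x_j,\delta_j)$.
The same bounds hold on every initial time interval. We stop when the integral defining $\cE(x_j,\delta_j)$ reaches $Q=\delta_j^{-1/2}$, and find
$$
\EE[\indiq_\cA S_j]\leq2\PP(\cA,\cE(x_j,\delta_j)\geq Q)+C\delta_jQ+CL^{-a\e}\leq C\delta_j^c
$$
by \eqref{expo}. Summing over $j$ and decreasing $c$ gives \eqref{loc}.

\vip

{\it Step 3.} Let $z\in[2\ell,L)$, $A\geq1$ and $s\leq s'\leq\tau$ with $s'-s\leq Az^{-g}$. We show that if $\PP(\cA,X_s\leq z)\geq\eta\geq1/\log L$, then
\begin{equation}\label{front}
\PP(\cA,X_{s'}\geq kz)\leq\exp(CA^C)\eta^{-1}k^{-c}\qquad\hbox{for all }k\in[1,L^\e].
\end{equation}

By \eqref{loc} with $x=\ell$ and $\delta=L^{-\e}$, $X$ visits $[\ell_0,z]$ during $[s,\tau]$ with probability at least $\eta/2$.
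By Lemma \ref{stay}, it thus visits $[\ell_0,CA^{1/a}z]$ during $[s',\tau]$ with probability at least $\eta\exp(-CA^C)$.
After such a visit at a point $v$, it stays in $[v,Cv]$ for a time $v^{-g}\leq t-\tau$ with probability at least $c$, by the same lemma.
Since $\mu-1-g=-\nu$, we get, with $z'=CA^{1/a}z$ for a larger $C$,
$$
\int_{s'}^t\int_{W\leq v\leq z'}v^\mu f_u(\dd v)\dd u=\EE\Big[\int_{s'}^tX_u^{\mu-1}\indiq_{\{W\leq X_u\leq z'\}}\dd u\Big]\geq\eta\exp(-CA^C)z^{-\nu}.
$$
Set $\delta=z'/(kz)$. If $\delta>1$, \eqref{front} is trivial. Otherwise, $\cE(kz,\delta)\geq\eta\exp(-CA^C)k^\nu$ on $\{X_{s'}\geq kz\}$,
and \eqref{front} follows from \eqref{expo}.

\vip

{\it Step 4.} For a large constant $C_1$, we set
$$
R=(2/p)^{C_1},\qquad d=R^{-C_1},\qquad\eta=d^{C_1},\qquad k=\eta^{-C_1},
$$
and we then take $\sigma$ so small that $k\leq\log L$. For $s\leq\tau$, let $q(s)=\inf\{z:\PP(\cA,X_s\leq z)\geq\eta\}$.
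This function is nondecreasing, $q(\tau)\geq L$, and $q(0)\leq\ell$ by \eqref{abs}.

Fix $s$ such that $q=q(s)\in[2\ell,L^{1-\e/2}]$, and let $m$ be a median of $X_s$ given $\cA$.
By \eqref{front} with $A=1$, we have $\PP(\cA,X_s\geq kq)\leq p/4$. Hence $q\leq m\leq kq$, and
\begin{equation}\label{med}
\PP(X_s\in[q,m])\geq p/4,\qquad\PP(X_s\in[m,kq])\geq p/4.
\end{equation}
We claim that
\begin{equation}\label{spread}
\PP(X_s\in[q,Rm],\;|X_s-m|>dm)\geq\eta.
\end{equation}

Assume the contrary, and use $m$ as the unit of size. Then $\PP(\cA,X_s<1-d)\leq2\eta$ and $\PP(1+d<X_s\leq R)\leq\eta$. Set
$$
\chi(u)=1\land\frac{(u-1-d)_+}d\qquad\hbox{and}\qquad\Psi(u)=u\land R-R\chi(u).
$$
The function $\Psi(u)/u$ has bounded variation, equals $1$ on $(0,1+d]$, is at least $-R$, and vanishes on $[R,\infty)$.
Since $X_\tau\geq R$ on $\cA$, \eqref{pi} and symmetry give
$$
\frac p2-R\eta\leq\EE\Big[\indiq_\cA\frac{\Psi(X_s)}{X_s}\Big]=-\frac12\int_{[s,\tau]\times(0,\infty)^2}\Delta_\Psi(u,v)\dd\pi.
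$$
Let $u\leq v$. If $u\geq1+2d$, then $\Delta_\Psi\geq0$. If $u<1+2d\leq v$, then $\Delta_\Psi\geq-u\indiq_{\{u+v>R\}}$.
If $v<1+2d$, then $\Delta_\Psi\geq-R(1\land(u/d))\indiq_{\{u+v>1\}}$. In all cases,
$$
-\Delta_\Psi(u,v)\leq u\indiq_{\{u\leq2,u+v>R\}}+R\indiq_{\{u,v\in[1-d,1+2d]\}}+\frac Rdu\indiq_{\{u<1-d,u+v>1\}}.
$$
We integrate the first term using \eqref{pi} and \eqref{loc}, and the second one using Lemma \ref{diag}.
By \eqref{pi}, the integral of the last one is at most $(R/d)\PP(\cA,X_s<1-d)$. We obtain
$$
p\leq C(R^{-c}+Rd^c+R\eta/d),
$$
which is false if $C_1$ is large enough. This proves \eqref{spread}.

\vip

{\it Step 5.} Let $s$ be as in Step 4, with $q(s)\in[z,2z]$. By \eqref{med} and \eqref{spread},
$$
\PP\big(z\leq X_s\leq(1-d/2)\tilde X_s,\;\tilde X_s\leq2kRz\big)\geq\eta p/8.
$$
For such pairs of sizes, $K(u,v)/(uv)\geq cd^\beta z^g/(kR)$. By \eqref{diss} with $r=z$, the set of these times $s$ has measure at most $k^Cz^{-g}$.
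Summing over dyadic $z$, we see that $q$ spends a time at most $Ck^C\ell^{-g}$ in $[2\ell,L^{1-\e/2}]$.
There are therefore $s\leq s'\leq\tau$ such that
$$
q(s)\leq2\ell,\qquad q(s')>L^{1-\e/2},\qquad s'-s\leq A(2\ell)^{-g}\quad\hbox{with }A=(2/p)^C.
$$
Using \eqref{front} with $z=2\ell$ and with $L^{\e/2}/2$ in place of $k$, we find
$$
p/2\leq\PP(\cA,X_{s'}\geq L^{1-\e/2})\leq\exp(Cp^{-C})L^{-c}.
$$
The constants do not depend on $\sigma$. Since $p>(\log L)^{-\sigma}$, this is impossible if $\sigma$ is small and $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gel}]
We apply Proposition \ref{block} to $L_j=L^{(1+\e)^j}$ and sum over $j\geq0$. The intervals $[L_j^{1-\e},L_j^{1+\e}]$ have bounded overlap.
The process $X$ is nondecreasing, and it is finite at all times because mass is conserved. Hence for $L$ large and all $T\geq1$,
$$
\PP(X_T\geq L)\leq C(\log L)^{-\sigma}+C\PP(X_0\geq L^{1-\e}).
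$$
Thus $X_\infty=\lim_{t\to\infty}X_t$ is a.s. finite. Since $K$ is continuous and positive off the diagonal, \eqref{diss} and Fatou's lemma imply that
$X_\infty=\tilde X_\infty$ a.s. By independence, $X_\infty$ is deterministic, so that $X_1$ is bounded.

\vip
However, $f_0$ charges two disjoint compact intervals $I$ and $J$ of $(0,\infty)$, with $I$ to the left of $J$. With positive probability, $X$ starts in $I$
and does not jump during $[0,1]$, whence $\inf_{[0,1]}f_s(I)>0$. If now $X_0\in J$, then during $[0,1]$, $X$ absorbs elements of $I$
at a rate bounded from below. Hence $X_1$ is unbounded, a contradiction.
\end{proof}

\end{document}
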